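\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Xs}{X^{\mathrm{sm}}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Chiral $n$-Point Functions for Lattice Vertex Algebras on Nodal Curves over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for all chiral $n$-point functions of the vertex algebra of a positive-definite even lattice $L$, on smooth and nodal curves of any genus $g$ over any commutative ring. The conformal blocks, when nonzero, form a projective module of rank $(\det L)^g$. No prime is excluded, not even the divisors of $\det L$.
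\end{abstract}

\section{Introduction}

The vertex operator algebra $V_L$ of a positive-definite even lattice $L$ is the model case in which chiral $n$-point functions can be written down. Mason and Tuite \cite{MT1}, building on \cite{Z} and \cite{DMN}, determined all of them on a complex torus. Let $L$ have rank $l$, let $M$ be the Heisenberg subalgebra, and let $\sum\alpha_r=0$. The trace function of the states $e^{\alpha_r}$ over $M\otimes e^\beta$ is then
\begin{equation}\label{MT}
\frac{q^{(\beta,\beta)/2}}{\eta(\tau)^l}\prod_r e^{(\beta,\alpha_r)z_r}
\prod_{r<s}\epsilon(\alpha_r,\alpha_s)K(z_r-z_s,\tau)^{(\alpha_r,\alpha_s)},
\end{equation}
where $K$ is the prime form, and these functions generate those of all other states. The formula was later extended to genus two \cite{MT2} and to Schottky-uniformized Riemann surfaces of any genus \cite{T}, \cite{TW}. In characteristic zero one also knows that the conformal blocks of $V_L$ on a smooth curve are theta functions \cite[\S4.9]{BD}, and that they form a vector bundle on the moduli stack of stable curves \cite{DGT}.

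However, $V_L$ is defined over $\ZZ$ \cite{B}. One-point functions are now being studied $p$-adically \cite{FM}, \cite{BFMN}, and Griffin \cite{Gr} has developed conformal blocks for vertex algebras in positive characteristic. Earlier related work treats free fermions over $\ZZ$ \cite{KSU} and level one theta functions for simply-laced groups \cite{Fa}. It is natural to ask whether (\ref{MT}) and its higher genus versions hold over $\ZZ$, and whether they still account for every $n$-point function after reduction modulo a prime. The primes dividing $\det L$ are the delicate ones. There the reduction of $V_L$ need not be simple and the usual conformal vector need not be available (see \cite{CK}, \cite{GL}), so one cannot appeal to complete reducibility or to the Virasoro connection.

Theorem \ref{main} answers both questions for every ring and every genus. On a smooth or nodal curve, every $n$-point function is a coefficient in the expansion of a theta function times a product of prime forms. The conformal blocks form a projective module of rank $(\det L)^g$, unless the total charge forces them to vanish, and they commute with base change. On a smooth curve every theta function occurs. On a singular fibre the formula becomes a finite sum over shortest vectors of the cosets of $L$ in its dual. We claim no novelty in characteristic zero; the point is that all of this holds over $\ZZ$.

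Section 2 recalls the integral form of $V_L$ and the definition of conformal blocks. Section 3 treats smooth curves. There we descend along the Abel map, an idea taken from \cite{BD}. Section 4 treats nodal curves and ends with the main theorem. Its plan, finite generation followed by a count on singular fibres, is familiar from \cite{AN}, \cite{DGT}. In place of complete reducibility we use an algebraic torus action, obtained by letting two opposite charges fall into a node. Section 5 returns to genus one and to (\ref{MT}).

The following conventions are used throughout. $R$ is a commutative ring with $1$. A \emph{pointed curve} over $R$ is a flat, projective, finitely presented $R$-scheme $X$ whose geometric fibres are connected and at worst nodal of arithmetic genus $g$. It comes with disjoint sections $x_1,\ldots,x_n$ of the smooth locus $\Xs$ which meet every irreducible component of every geometric fibre. Thus $Z=\sum x_i$ is ample and $X^\circ=X\setminus Z$ is affine. We fix formal coordinates $t_i$ at the $x_i$; they exist locally on $\operatorname{Spec}R$. The dualizing sheaf is $\omega$. The \emph{prime form} $E(y,y')$ is the section $1$ of $\cO(\Delta)$ on $\Xs\times\Xs$, where $\Delta$ is the diagonal.

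For an $R$-algebra $A$ and line bundles $P,Q$ on $X_A$, the Deligne pairing $\langle P,Q\rangle$ is an invertible $A$-module \cite{De}, \cite[XVIII 1.3]{SGA}. It is functorial, bimultiplicative and compatible with base change. A scalar $c$ acting on $P$ acts on it by $c^{\deg Q}$, and symmetrically. For an effective relative Cartier divisor $D$, the module $\langle\cO(D),Q\rangle$ is the norm of $Q|_D$, compatibly with addition of divisors.

\section{Lattice Vertex Algebras and Conformal Blocks}

General references for this section are \cite{B}, \cite{Mc} for integral forms and \cite{FB}, \cite{DGT}, \cite{Gu} for conformal blocks.

Let $L$ have basis $\gamma_1,\ldots,\gamma_l$ and dual lattice $L^*$, so that $\det L=|L^*/L|$. Put $h(\alpha)=(\alpha,\alpha)/2$. Choose an integral bilinear form $b$ on $L$ with $b(\alpha,\alpha)=h(\alpha)$, and take $\epsilon(\alpha,\beta)=(-1)^{b(\beta,\alpha)}$. Write
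\[
S(\alpha,w)=\exp\Big(\sum_{m>0}\frac{\alpha(-m)}{m}w^m\Big)=\sum_{m\ge0}S_m(\alpha)w^m .
\]
The polynomial ring $\Lambda=\ZZ[S_m(\gamma_a):m\ge1,\ 1\le a\le l]$ contains $S_m(\alpha)$ for all $\alpha\in L$. For $\lambda\in L^*$ put $W_\lambda=\bigoplus_{\beta\in L}\Lambda e^{\lambda+\beta}$. Then $V=W_0$ is the standard integral form of $V_L$, and $W_\lambda$ is a $V$-module, an integral form of $V_{L+\lambda}$. For $u\in\Lambda$,
\begin{equation}\label{Y}
Y(e^\alpha,z)\,ue^{\lambda+\beta}=\epsilon(\alpha,\beta)z^{(\alpha,\lambda+\beta)}S(\alpha,z)\,\tau_\alpha(u)\,e^{\lambda+\alpha+\beta},
\end{equation}
where $\tau_\alpha$ is the $\ZZ[z^{-1}]$-algebra automorphism of $\Lambda[z^{-1}]$ that multiplies each $S(\gamma,w)$ by $(1-w/z)^{(\alpha,\gamma)}$.

For a finite family $\al=(\alpha_r)_{r\in I}$ in $L$, put $|\al|=\sum\alpha_r$ and $Y(\al,\w)=\prod_rY(e^{\alpha_r},w_r)$. With the usual identification of a rational function with its expansions, (\ref{Y}) gives
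\begin{equation}\label{product}
Y(\al,\w)e^\lambda=\Pi_\lambda(\al,\w)\,\Gamma_\lambda(\al,\w),
\end{equation}
where
\[
\Pi_\lambda=\prod_{r\ne s}(w_r-w_s)^{b(\alpha_r,\alpha_s)}\prod_rw_r^{(\alpha_r,\lambda)},\qquad
\Gamma_\lambda=\prod_rS(\alpha_r,w_r)\,e^{\lambda+|\al|}.
\]
The coefficients of the power series $\Gamma_\lambda$ span $W_\lambda$. The remaining vertex operators are determined by associativity:
\begin{equation}\label{assoc}
Y\big(Y(\al,\w)\mathbf 1,z\big)=Y(\al,z+\w).
\end{equation}
Here both sides are to be divided by $\Pi_0(\al,\w)$ and expanded in $\w$.

Let $\rho(z)=\rho_1z+\rho_2z^2+\cdots$ with $\rho_1$ invertible. Over a $\mathbb Q$-algebra, the Virasoro operators $L(m)$, $m\ge0$, integrate to an action $U(\rho)$ of these coordinate changes on $W_\lambda$. We shift $L(0)$ by a constant so that $U(\rho)$ fixes $e^\lambda$. Huang's formula \cite{H} reads
\begin{equation}\label{huang}
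U(\rho)Y(v,z)U(\rho)^{-1}=Y(U(\rho_z)v,\rho(z)),\qquad\rho_z(w)=\rho(z+w)-\rho(z).
\end{equation}
Since each $e^\alpha$ is primary,
\begin{equation}\label{change}
U(\rho)Y(\al,\w)e^\lambda=\prod_r\rho'(w_r)^{h(\alpha_r)}\;Y(\al,\rho(\w))e^\lambda .
\end{equation}
The quotient $\Pi_\lambda(\al,\rho(\w))/\Pi_\lambda(\al,\w)$ is a power series over $\ZZ[\rho_1^{\pm1},\rho_2,\ldots]$. So $U(\rho)$ is defined over this ring, hence over every ring, and the same identities hold.

The sheaf $\cV$ of vertex algebras can therefore be built on any pointed curve. Knudsen's stabilization \cite{Kn} modifies the curve $X\times X\to X$ where the diagonal passes through a node, compatibly with base change, so that the diagonal lifts to a section of the smooth locus. A \emph{frame} is a formal coordinate along this section. At a variable smooth point $y$ it is just a coordinate centred at $y$. Near a node, where $u_+u_-$ is a function on the base, a frame is given by
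\begin{equation}\label{frame}
t=\frac{u_+}{u_+(y)}-1=\frac{u_-(y)}{u_-}-1 .
\end{equation}
Each frame identifies $\cV$ with $V\otimes\cO$, and $v$ in the frame $t$ becomes $U(\rho)v$ in the frame $\rho(t)$. The weight filtration exhibits $\cV$ as a union of vector bundles, and $e^\alpha$ spans a copy of $\omega^{-h(\alpha)}$ in $\cV$.

Fix $\lambda_1,\ldots,\lambda_n\in L^*$ and put
\[
W=R\otimes\bigotimes_iW_{\lambda_i},\qquad\delta=-\sum_i\lambda_i,\qquad
d=\begin{cases}(\det L)^g,&\delta\in L,\\0,&\delta\notin L.\end{cases}
\]
A section of $\cV\otimes\omega$ over $X^\circ$ with expansions $\sum_mv_{im}t_i^m\,dt_i$ acts on $W$ by $\sum_{i,m}v_{im}(m)$, where $v_{im}(m)$ acts on the $i$th factor. The module of \emph{coinvariants} is
\[
\VV=W\big/H^0(X^\circ,\cV\otimes\omega)\,W .
\]
It commutes with base change because $X^\circ$ is affine, and by (\ref{huang}) it does not depend on the $t_i$. A \emph{conformal block} is a linear map $\phi:W\to R$ that factors through $\VV$. Its values $\phi(v_1\otimes\cdots\otimes v_n)$ are the \emph{chiral $n$-point functions}. Since $R$ is arbitrary, the points and the moduli of the curve may be variables.

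Equivalently, $\phi$ is a block if for each $\xi\in W$ there is a homomorphism $\sigma_\xi:\cV\to\cO$ over $X^\circ$ whose expansion at each $x_i$ is
\begin{equation}\label{sigma}
\sigma_\xi(v)=\phi(Y_i(v,t_i)\xi),
\end{equation}
with $Y_i$ acting on the $i$th factor. This is the strong residue theorem, and it holds over any $R$. Indeed, let $\mathcal E$ be a vector bundle and $m$ large. A Laurent section of $\mathcal E^\vee$ along $Z$, given modulo $mZ$, has at most one extension to $X^\circ$. The obstruction to extending it lies in $H^1(\mathcal E^\vee(-mZ))$, which is Serre dual to $H^0(\mathcal E\otimes\omega(mZ))$.

\section{$n$-point Functions on Smooth Curves}

We first set up the formula, which makes sense on any pointed curve. An \emph{$L$-bundle} on $X_A$ is a tuple $P=(P_1,\ldots,P_l)$ of line bundles, and its degree is $\sum\deg(P_a)\gamma_a\in L$. A divisor $D=\sum D_a\gamma_a$ with coefficients in $L$ defines an $L$-bundle $\cO(D)$. Put
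\begin{equation}\label{Theta}
\Theta(P)=\bigotimes_{a,a'}\langle P_a,P_{a'}\rangle^{-b(\gamma_a,\gamma_{a'})}\otimes
\bigotimes_{a,i}\langle P_a,\cO(x_i)\rangle^{-(\gamma_a,\lambda_i)} .
\end{equation}
A \emph{theta function} $\theta$ is a section of $\Theta$ on the stack of $L$-bundles. It assigns an element $\theta(P)\in\Theta(P)$ to every $P$ over every $A$, compatibly with isomorphisms and base change. We write $\theta(D)$ for $\theta(\cO(D))$.

For a family $\al=(\alpha_r)_{r\in I}$, let $\Theta_\al$ be the line bundle $\Theta(\cO(\sum\alpha_ry_r))$ on $(\Xs)^I$. The pairing $\langle\cO(y_r),\cO(y_s)\rangle=\cO(y_s)|_{y_r}$ is $\cO(\Delta)$ if $r\ne s$ and $\omega^{-1}$ if $r=s$. Hence multiplication by
\[
\mathbf E_\al=\prod_{r\ne s}E(y_r,y_s)^{b(\alpha_r,\alpha_s)}\prod_{r,i}E(y_r,x_i)^{(\alpha_r,\lambda_i)}
\]
turns a section of $\Theta_\al$ into a meromorphic form of weight $h(\alpha_r)$ in $y_r$.

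Take a partition $I=I_1\sqcup\cdots\sqcup I_n$, with corresponding subfamilies $\al_i$. For $r\in I_i$ let $y_r$ lie in the formal disc at $x_i$, with coordinate $w_r=t_i(y_r)$. The formula to be proved is
\begin{equation}\label{formula}
\phi\Big(\bigotimes_iY(\al_i,\w_i)e^{\lambda_i}\Big)\prod_r dw_r^{h(\alpha_r)}
=\theta\Big(\sum_r\alpha_ry_r\Big)\,\mathbf E_\al ,
\end{equation}
for all families and all partitions.

On these discs, let $\kappa$ be the generator of $\Theta_\al$ for which $\kappa\,\mathbf E_\al=\prod_i\Pi_{\lambda_i}(\al_i,\w_i)\prod_rdw_r^{h(\alpha_r)}$. Any linear map $\phi:W\to R$ defines a section
\[
\hat\phi_\al=\phi\Big(\bigotimes_i\Gamma_{\lambda_i}(\al_i,\w_i)\Big)\,\kappa
\]
of $\Theta_\al$ on the formal completion along $Z^I$. By (\ref{product}), formula (\ref{formula}) says that $\hat\phi_\al$ is the expansion of $\theta(\sum\alpha_ry_r)$. Explicitly, for the states
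\[
v_i=\prod_{r\in I_i}S_{m_r}(\alpha_r)\,e^{\lambda_i+|\al_i|},
\]
which span $W_{\lambda_i}$, it says that $\phi(v_1\otimes\cdots\otimes v_n)$ is the coefficient of $\prod w_r^{m_r}$ in the power series $\theta(\sum\alpha_ry_r)/\kappa$.

For the rest of this section $X$ is smooth over $R$.

\begin{proposition}\label{smooth}
Formula (\ref{formula}) defines an isomorphism between the module of theta functions and the module of conformal blocks. Both are projective of rank $d$.
\end{proposition}

The proof occupies five lemmas.

\begin{lemma}\label{rank}
The theta functions form a projective $R$-module of rank $d$.
\end{lemma}

\begin{proof}
A scalar $c$ acting on $P_a$ acts on $\Theta(P)$ by
\begin{equation}\label{weight}
c^{-(\gamma_a,\deg P-\delta)} .
\end{equation}
Taking $c$ to be an indeterminate, we see that $\theta(P)=0$ unless $\deg P=\delta$. Suppose that $\delta=\sum\delta_a\gamma_a\in L$. Then $\Theta$ descends to $J=\prod_a\operatorname{Pic}^{\delta_a}_{X/R}$, and the theta functions are its sections.

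A geometric fibre of $J$ is isomorphic to $\operatorname{Jac}^l$. On $\operatorname{Jac}\times\operatorname{Jac}$, the bundle $\langle P,Q\rangle^{-1}$ is the Poincar\'e bundle of the principal polarization \cite{De}, \cite{SGA}. So the homomorphism from $\operatorname{Jac}^l$ to its dual defined by $\Theta$ is given by the Gram matrix of $L$. This is a polarization of degree $(\det L)^{2g}$. Hence on each fibre $\Theta$ has $h^0=(\det L)^g$ and no higher cohomology \cite[\S16]{Mu}. Cohomology and base change finishes the proof.
\end{proof}

\begin{lemma}\label{divisor}
Give the $w_r$ nilpotent values in an $R$-algebra $A$. Write $\alpha_r=\sum_a\alpha_{ra}\gamma_a$ and
\[
p_{ia}(t)=\prod_{r\in I_i}(t-w_r)^{\alpha_{ra}}\in A[t,t^{-1}].
\]
Then the divisor $D=\sum\alpha_ry_r$, the generator $\kappa$ of $\Theta(\cO(D))$, and the vector $\bigotimes_i\Gamma_{\lambda_i}(\al_i,\w_i)\in W\otimes A$ depend only on the $p_{ia}$.
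\end{lemma}

\begin{proof}
The $p_{ia}(t_i)$ are local equations for $D_a$. On the disc at $x_i$, trivialize $\cO(D_a)$ by $1/p_{ia}(t_i)$, $\cO(x_i)$ by $1/t_i$, and $\cO(x_j)$ by $1$ for $j\ne i$. Taking norms over the positive and negative parts of the $D_a$, we trivialize each factor of (\ref{Theta}). Since norms are multiplicative, the result depends only on the $p_{ia}$ and can be computed one pair of points at a time.

For $r,s\in I_i$ the resulting generator of $\cO(y_s)|_{y_r}$ is $E(y_r,y_s)/(w_r-w_s)$ if $r\ne s$, and $1/dw_r$ if $r=s$. That of $\cO(x_i)|_{y_r}$ is $E(y_r,x_i)/w_r$. For points in different discs it is $E$. So the generator of $\Theta(\cO(D))$ obtained in this way is $\kappa$.

For the last assertion we use the Cauchy identity
\begin{equation}\label{cauchy}
\prod_{r=1}^NS(\gamma,w_r)=\sum_\mu S_{\mu_1}(\gamma)S_{\mu_2}(\gamma)\cdots\;m_\mu(w_1,\ldots,w_N),
\end{equation}
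where $\mu$ runs over partitions and $m_\mu$ is the monomial symmetric function. Write $m_\mu$ as an integer polynomial in the elementary symmetric functions. Then (\ref{cauchy}) remains true for $\prod S(\gamma,w_r)^{n_r}$ with arbitrary $n_r\in\ZZ$, if the elementary functions are read off from $\prod(1-w_r/t)^{n_r}$. Indeed, over $\mathbb Q$ both sides are the same universal expression in the power sums $\sum n_rw_r^m$. This identity of integral power series specializes to $A$. Finally, $|\al_i|$ is determined by the degrees of the $p_{ia}$.
\end{proof}

\begin{lemma}\label{existence}
For each theta function $\theta$ there is a unique linear map $\phi:W\to R$ satisfying (\ref{formula}), and it is a conformal block.
\end{lemma}

\begin{proof}
Call a partitioned family \emph{standard} if each $\al_i$ consists of $N$ copies of every $\gamma_a$ together with one further vector, whose variable is set equal to $0$. For such a family, $\theta/\kappa$ is a power series symmetric in each group of $N$ variables. The $m_\mu$ form a basis of the symmetric polynomials over any ring, and the monomials in the $S_m(\gamma_a)$ form a basis of $\Lambda$. So by (\ref{cauchy}) there is exactly one $\phi$ satisfying (\ref{formula}) for all standard families. The conditions for different $N$ are consistent by Lemma \ref{divisor}.

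For a general family it suffices to check that $\hat\phi_\al=\theta(D)$ when the $w_r$ are nilpotent elements of some $A$. Each $p_{ia}$ is then a power of $t$ times a monic polynomial, of a common large degree $N$, with nilpotent lower coefficients. Over a finite free extension of $A$ these polynomials split into linear factors, and their roots are nilpotent. Thus the $p_{ia}$ are those of a standard family, and Lemma \ref{divisor} gives the required equality.

Now let $\operatorname{Spec}A\subset X^\circ$ be open, with a frame $t$. On $X_A$, regard the tautological point $y$ as an extra marked point with coordinate $t$ and with $\lambda=0$. This does not change $\Theta$. So the construction above gives a map $\phi^+:V\otimes W\to A$, and we put $\sigma_\xi(v)=\phi^+(v\otimes\xi)$. The right side of (\ref{formula}) does not involve $t$. By (\ref{change}), these maps therefore glue to a homomorphism $\cV\to\cO$ over $X^\circ$.

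To expand $\sigma_\xi$ at $x_i$, let $y$ be the $R((z))$-point $t_i=z$, with frame $t_i-z$. Formula (\ref{formula}) for $\phi^+$ with $Y(\al',\w')\mathbf 1$ at $y$ has the same right side as (\ref{formula}) for $\phi$ with the additional operators $Y(\al',z+\w')$ at $x_i$. By (\ref{assoc}) this is (\ref{sigma}).
\end{proof}

We turn to the converse. A map of finite sets $f:I\to I'$ sends $\al$ to the family $f_*\al$ with entries $\sum_{f(r)=r'}\alpha_r$. Under the induced morphism $X^{I'}\to X^I$, the bundle $\Theta_\al$ pulls back to $\Theta_{f_*\al}$. A \emph{system} is a collection of sections $\psi_\al\in H^0(X^I,\Theta_\al)$ compatible with all these pull-backs. Thus points may be permuted or merged, and a point with coefficient $0$ may be forgotten. We write $\psi(\sum\alpha_ry_r)$ for $\psi_\al$. By Lemma \ref{divisor}, the formal sections $\hat\phi_\al$ always satisfy these compatibilities.

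\begin{lemma}\label{descent}
Every system comes from a unique theta function.
\end{lemma}

\begin{proof}
Put $N=2g+1$. The symmetric power $X^{(N)}=X^N/S_N$ parametrizes effective divisors of degree $N$, and the Abel map $X^{(N)}\to\operatorname{Pic}^N_{X/R}$ is a projective bundle with fibres of positive dimension \cite[XVII 6.3]{SGA}, \cite[\S\S8.2, 9.3]{BLR}. Call $\al$ \emph{full} if it contains each of the vectors $\pm\gamma_a$ at least $N$ times.

Let $\al$ be full, and choose $N$ points carrying the same vector $\gamma=\pm\gamma_a$. By symmetry, $\psi_\al$ descends in these variables to $X^{(N)}$. Over a fibre of the Abel map, the universal divisor defines a fixed line bundle on the curve twisted by $\cO(1)$. So by (\ref{weight}) the degree of $\Theta_\al$ on that fibre is $-(\gamma,|\al|-\delta)$. If $|\al|\ne\delta$, we can choose $\gamma$ to make this negative, and then $\psi_\al=0$.

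If $|\al|=\delta$, we descend for $\gamma_1,\ldots,\gamma_l$ simultaneously. Let $I'$ index the remaining points, and consider
\[
(X^{(N)})^l\times X^{I'}\longrightarrow J\times X^{I'}\longrightarrow J ,
\]
where the map to $J$ is $\cO(\sum_{r\in I}\alpha_ry_r)$. The first arrow is a product of projective bundles. Both arrows push $\cO$ forward to $\cO$. So $\psi_\al$ is the pull-back of a unique section of $\Theta$ on $J$.

Finally let $\al'$ be any family, and let $\al$ be full with $|\al|=|\al'|$. Both arise from the full family $(\al,\al',-\al')$ by merging a subfamily of sum zero and forgetting the resulting point. Hence $\psi_{\al'}=0$ if $|\al'|\ne\delta$, and otherwise $\psi_{\al'}$ and $\psi_\al$ come from the same section on $J$.
\end{proof}

\begin{lemma}\label{hartogs}
Let $s$ be a section of a line bundle $\mathcal L$ on $X^I$ over the formal completion along $Z^I$. Suppose that for every $r\in I$ and $m\ge1$, on restricting the other variables to $mZ$, the section $s$ extends to $(mZ)^{I\setminus\{r\}}\times X$. Then $s$ extends uniquely to $X^I$.
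\end{lemma}

\begin{proof}
First let $\mathcal L=\cO(kZ)^{\boxtimes I}$ with $k$ large. The modules $H=H^0(X,\cO(kZ))$ and $K_m=H^0(mZ,\cO(kZ))$ are finitely generated and projective. For $m>k$ the map $H\to K_m$ is injective on every fibre, so it splits. By hypothesis, the image of $s$ in $K_m^{\otimes I}$ lies in $K_m\otimes\cdots\otimes H\otimes\cdots\otimes K_m$ for each position of $H$. It therefore lies in $H^{\otimes I}=H^0(X^I,\mathcal L)$. By injectivity, this element is unique and independent of $m$.

In general, $\cO(Z)^{\boxtimes I}$ is ample. Dualizing a presentation of $\mathcal L^{-1}$, we obtain an exact sequence $0\to\mathcal L\to\mathcal M_0\to\mathcal M_1$, in which the $\mathcal M_j$ are finite sums of bundles of the kind just treated and $\mathcal L\to\mathcal M_0$ is locally split. The image of $s$ extends uniquely to a section of $\mathcal M_0$. By uniqueness for $\mathcal M_1$, this section maps to zero there, so it is a section of $\mathcal L$.
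\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $\phi$ be a block. We check that $\hat\phi_\al$ satisfies the hypothesis of Lemma \ref{hartogs}. Fix $r$, and restrict each of the other variables to some $mx_i$. They then take nilpotent values in a finite free $R$-algebra $A$. They define a vector $\xi\in W\otimes A$ and a generator $\kappa'$, as in Lemma \ref{divisor}.

Using $\kappa'$, we identify $\Theta_\al$ over $X_A^\circ$ with $\omega^{h(\alpha_r)}$. By (\ref{product}), on the punctured disc at $x_i$ the section $\hat\phi_\al$ becomes
\[
\phi(Y_i(e^{\alpha_r},t_i)\xi)\,dt_i^{h(\alpha_r)} .
\]
By (\ref{sigma}) these are the expansions of the single form $\sigma_\xi(e^{\alpha_r})$ on $X_A^\circ$. As a section of $\Theta_\al$, this form has no pole along $Z$, because $\hat\phi_\al$ has none. So it is a section over $X_A$, as required.

Thus each $\hat\phi_\al$ extends to $X^I$. By uniqueness the extensions form a system, and Lemma \ref{descent} yields a unique $\theta$ satisfying (\ref{formula}). Lemmas \ref{existence} and \ref{rank} give the rest.
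\end{proof}

We shall also apply Lemmas \ref{rank}, \ref{descent} and \ref{hartogs} to a disjoint union of smooth pointed curves over a field. The definitions are unchanged, and the space of theta functions is the tensor product of the spaces for the components. In the proof of Lemma \ref{descent} one fixes the component on which each $y_r$ lies and performs each step on every component.

\section{$n$-point Functions on Nodal Curves}

Now $X$ is any pointed curve. We begin with a finiteness statement.

\begin{lemma}\label{finite}
The $R$-module $\VV$ is finitely generated.
\end{lemma}

\begin{proof}
Grade $W$ by total conformal weight. The weights are bounded below, and the part of bounded weight has finite rank. Choose $k$ such that $H^1(X,\omega^{1-h(\alpha)}(kZ))=0$ for all $\alpha=\pm\gamma_a$. For each $i$ and each $m>k$ there is then a section of $\omega^{1-h(\alpha)}\subset\cV\otimes\omega$ over $X^\circ$ with expansion $t_i^{-m}+O(t_i^{-k})$ at $x_i$ and $O(t_j^{-k})$ at the other $x_j$. So the mode $e^\alpha(-m)$, applied to the $i$th factor of a homogeneous vector, gives a vector congruent in $\VV$ to vectors of lower weight.

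It thus suffices to show that $W_\lambda/C$ is finitely generated over $\ZZ$, where $C$ is the graded subgroup spanned by the $e^{\pm\gamma_a}(-m)W_\lambda$ with $m>k$. Let $\mu\in\lambda+L$, $u\in\Lambda$ and $\alpha=\pm\gamma_a$. Apply (\ref{Y}) to $\tau_\alpha^{-1}(u)e^{\mu-\alpha}$, which is a polynomial in $z^{-1}$. The coefficients of $z^k,z^{k+1},\ldots$ in the result lie in $C$. Hence
\[
S_j(\alpha)\,\Lambda e^\mu\subset C\qquad\text{for all }j\ge\max\big(0,\,k-(\alpha,\mu-\alpha)\big).
\]
For all but finitely many $\mu$, some $\alpha$ allows $j=0$, and then $\Lambda e^\mu\subset C$.

For each remaining $\mu$, the image of $\Lambda e^\mu$ is a quotient of the ring $\Lambda/(S_j(\pm\gamma_a):j\ge j_0)$ for some $j_0$. Over this ring, $S(\gamma_a,z)$ and $S(-\gamma_a,z)$ are mutually inverse polynomials, so their nonconstant coefficients are nilpotent. The ring is therefore generated by finitely many nilpotent elements, and is a finitely generated abelian group.
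\end{proof}

Suppose next that $R$ is an algebraically closed field. Let $\tilde X$ be the normalization of $X$. Each node $\nu$ has two preimages $\nu_\pm$, and we let $\Sigma$ be the set of all of these. For $\be=(\beta_o)_{o\in\Sigma}$ with $\beta_o\in L^*$, let $H_\be$ be the space of theta functions on $\tilde X$ with the points $o\in\Sigma$ as further marked points, carrying the vectors $\beta_o$.

Call $\beta\in L^*$ \emph{short} if it has least norm in $\beta+L$, that is, if $(\alpha,\beta)\ge-h(\alpha)$ for all $\alpha\in L$. Call $\be$ \emph{admissible} if every $\beta_o$ is short and $\beta_{\nu_-}=-\beta_{\nu_+}$ for every node. Let $\mathcal A$ be a set of representatives for the admissible $\be$ modulo $L^\Sigma$.

\begin{proposition}\label{nodal}
For each block $\phi$ there are unique $\theta_\be\in H_\be$, indexed by the admissible $\be$, such that the left side of (\ref{formula}) is always equal to
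\begin{equation}\label{nodalformula}
\sum_\be\theta_\be\Big(\sum_r\alpha_ry_r\Big)\,\mathbf E_\al\prod_{r\in I}\prod_{o\in\Sigma}E(y_r,o)^{(\alpha_r,\beta_o)} .
\end{equation}
The map $\phi\mapsto(\theta_\be)_{\be\in\mathcal A}$ is injective, and its target $\bigoplus_{\be\in\mathcal A}H_\be$ has dimension $d$.
\end{proposition}

\begin{proof}
We work with the line bundles $\Theta_\al$ on $\tilde X^I$, formed using the points $x_i$ only. A \emph{rational system} is defined like a system, except that $\psi_\al$ may have poles along the divisors $y_r=o$, for $o\in\Sigma$, of orders bounded in terms of $\alpha_r$ alone. Near $o\in\Sigma$ we write $[u]$ for the point with coordinate $u$.

\emph{Step 1: behaviour at a node.} The sheaf $\omega$ pulls back to $\omega_{\tilde X}(\Sigma)$. So the proof of Proposition \ref{smooth}, with Lemma \ref{hartogs} applied to a twist of $\Theta_\al$, extends the $\hat\phi_\al$ to a rational system $\psi$ with poles of order at most $h(\alpha_r)$ along $y_r=o$. We claim that $\psi$ has the following property at each $o$, for each $\alpha$ and each variable divisor $D=\sum\alpha_ry_r$:
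\begin{itemize}
\item[$(*)$] the Laurent expansion of $\psi(D+\alpha[u_1]-\alpha[u_2])$ in $u_1,u_2$ has no term of negative total degree.
\end{itemize}
The expansion is taken in a local trivialization of the line bundle. The condition is independent of the trivialization. If it holds for generic $D$, it also holds for the joint expansion when points of $D$ lie near $\Sigma$.

Granted $(*)$, the part of degree zero is a Laurent polynomial in $c=u_1/u_2$. It is given intrinsically by
\[
(T^o_\alpha(c)\psi)(D)=\psi(D+\alpha[cu]-\alpha[u])\big|_{u=0}\in\Theta(\cO(D)) .
\]
We claim further that
\begin{equation}\label{glue}
T^{\nu_+}_\alpha(c)\psi=T^{\nu_-}_\alpha(c^{-1})\psi .
\end{equation}

Since $Z$ meets every component, it suffices to prove both claims when the points of $D$ are infinitesimally near $Z$. They then define a vector $\xi$ and a generator $\kappa$ as in Lemma \ref{divisor}. For any frame at a smooth point $y$ of $X^\circ$, the form attached to $\psi(D+\alpha y'-\alpha y'')/\kappa$ has the expansion
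\[
\sigma_\xi\big(S(\alpha,w')S(-\alpha,w'')\mathbf 1\big)\Big(\frac{-dw'\,dw''}{(w'-w'')^2}\Big)^{h(\alpha)}
\]
at $y'=y''=y$. Indeed, this expression is independent of the frame by (\ref{change}). It is correct on the punctured discs at the $x_i$ by (\ref{assoc}) and (\ref{sigma}), and hence on every component.

The last factor is invariant under M\"obius transformations. Use it, in the coordinates $u_\pm$, to trivialize the line bundle near $\nu_\pm$, and let $f_\pm(u_1,u_2)$ be the resulting Laurent series. By Lemma \ref{divisor}, both trivializations restrict to $\kappa$ on $u_1=u_2$. In the frame (\ref{frame}), with $w'=c-1$ and $w''=0$, we find that the restrictions of $\sigma_\xi(S(\alpha,c-1)\mathbf 1)$ to the two branches are
\[
f_+(cu_+,u_+)\quad\text{and}\quad f_-(c^{-1}u_-,u_-).
\]
Each coefficient of a power of $c-1$ is a regular function at the node. A Laurent polynomial in $c$ is determined by its expansion at $c=1$. This proves $(*)$ and (\ref{glue}).

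\emph{Step 2: a torus action.} Let $\mathcal B$ be the space of rational systems satisfying $(*)$. For $\chi\in\mathcal B$, the pole bounds show that $T^o_\alpha(c)\chi$ involves only finitely many powers of $c$. Its coefficients are again rational systems. They satisfy $(*)$, since their Laurent expansions are obtained by selecting terms from those of $\chi$. So $T^o_\alpha(c)$ maps $\mathcal B$ to $\mathcal B[c,c^{-1}]$.

Consider
\[
\chi(D+\alpha[u_1]-\alpha[u_2]+\alpha'[u_3]-\alpha'[u_4]),
\]
with the first pair near $o$ and the second near $o'$. Every term has nonnegative degree in each pair. So the part of total degree zero is $T^o_\alpha(u_1/u_2)\,T^{o'}_{\alpha'}(u_3/u_4)\,\chi$, and the two operators commute. Now let $o=o'$. Merging $u_3=u_1$ and $u_4=u_2$, or taking $\alpha'=\alpha$ and merging $u_3=u_2$, we obtain
\[
T^o_\alpha(c)T^o_{\alpha'}(c)=T^o_{\alpha+\alpha'}(c),\qquad T^o_\alpha(c)T^o_\alpha(c')=T^o_\alpha(cc').
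\]
Also $T^o_\alpha(1)=1$. Thus $\mathcal B$ is a rational representation of the torus $(\mathbb G_m\otimes L)^\Sigma$. In every characteristic it is therefore a direct sum of weight spaces $\mathcal B_\be$, for $\be\in(L^*)^\Sigma$, on which $T^o_\alpha(c)=c^{(\alpha,\beta_o)}$.

Write $\psi=\sum\psi_\be$ accordingly. By the pole bound, $T^o_\alpha(c)\psi$ contains no power of $c$ below $c^{-h(\alpha)}$. Together with (\ref{glue}), this shows that only admissible $\be$ occur.

\emph{Step 3: the weight spaces.} We claim that a rational system $\chi$ lies in $\mathcal B_\be$ if and only if
\begin{equation}\label{order}
\operatorname{ord}_{y_r=o}\chi_\al\ge(\alpha_r,\beta_o)\qquad\text{for all }\al,\ r,\ o .
\end{equation}
If (\ref{order}) holds, then $\chi(D+\alpha[u_1]-\alpha[u_2])$ is $(u_1/u_2)^{(\alpha,\beta_o)}$ times a regular section. Merging the two points shows that this section takes the value $\chi(D)$ at the origin. So $\chi\in\mathcal B_\be$.

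Conversely, let $\chi\in\mathcal B_\be$, put $j=(\alpha,\beta_o)$, and suppose that $\chi(D+\alpha[u_1])$ has order exactly $m$ in $u_1$. In
\[
\chi(D+\alpha[u_1]+\alpha[u_2]-\alpha[u_3]),
\]
the part of degree zero in $u_2,u_3$ is $(u_2/u_3)^j\chi(D+\alpha[u_1])$. So the monomial $u_1^mu_2^ju_3^{-j}$ occurs. Condition $(*)$ for the pair $u_1,u_3$ gives $m\ge j$, which proves the claim.

Condition (\ref{order}) says that the sections $\chi_\al\prod E(y_r,o)^{-(\alpha_r,\beta_o)}$ form a system for $\tilde X$ with the extra marked points. By Lemma \ref{descent}, $\mathcal B_\be\cong H_\be$. This proves the existence and uniqueness of (\ref{nodalformula}).

\emph{Step 4: congruent weights.} Let $\chi$ be $\psi$ or one of the $\psi_\be$. Define a rational system $\res^o_\alpha\chi$ by taking the coefficient of $(du/u)^{h(\alpha)}$ at $u=0$ in the form attached to $\chi(D+\alpha[u])$. Since $\sigma_\xi(e^\alpha)$ is a section of $\omega^{h(\alpha)}$ on the nodal curve $X^\circ$,
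\[
\res^{\nu_+}_\alpha\psi=(-1)^{h(\alpha)}\res^{\nu_-}_\alpha\psi .
\]
By (\ref{order}), $\res^o_\alpha\psi_\be=0$ unless $(\alpha,\beta_o)=-h(\alpha)$. In that case (\ref{nodalformula}) shows that it is obtained from $\theta_\be(D+\alpha o)$, with the additional factors $E(y_r,o)^{(\alpha_r,\alpha)}$. By Step 3 its weight is $\be$ with $\beta_o$ replaced by $\beta_o+\alpha$. It vanishes only if $\theta_\be=0$, because every $L$-bundle has the form $\cO(D+\alpha o)$.

Let $\be,\be'$ be admissible and differ only at one node $\nu$, with $\beta'_{\nu_+}=\beta_{\nu_+}+\alpha$ for some $\alpha\in L$. These two vectors have the same norm, so $(\alpha,\beta_{\nu_+})=(\alpha,\beta'_{\nu_-})=-h(\alpha)$. Comparing components of equal weight gives
\begin{equation}\label{match}
\res^{\nu_+}_\alpha\psi_\be=(-1)^{h(\alpha)}\res^{\nu_-}_\alpha\psi_{\be'} .
\end{equation}
So $\theta_\be$ determines $\theta_{\be'}$. Changing one node at a time, we see that the $\theta_\be$ with $\be\in\mathcal A$ determine $\phi$.

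\emph{Step 5: the count.} The set $\mathcal A$ is in bijection with the $L^*/L$-valued $1$-chains on the dual graph of $X$. By Lemma \ref{rank}, $H_\be\ne0$ exactly when the vectors on each component of $\tilde X$ have their sum in $L$. This prescribes the boundary of the chain. As the graph is connected, there are $(\det L)^{g_0}$ such chains if $\delta\in L$ and none otherwise, where $g_0$ is the first Betti number. The genera of the components add up to $g-g_0$, so each nonzero $H_\be$ has dimension $(\det L)^{g-g_0}$. The total is $d$.
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $L$ be a positive-definite even lattice, $R$ any commutative ring, and $X$ a smooth or nodal pointed curve of genus $g$ over $R$. Attach the modules $W_{\lambda_i}$, for $\lambda_i\in L^*$, to the marked points.
\begin{itemize}
\item[(a)] The coinvariants $\VV$ form a projective $R$-module of rank $(\det L)^g$ if $\sum\lambda_i\in L$, and vanish otherwise. The same is true of the conformal blocks, and both commute with arbitrary base change.
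\item[(b)] For every conformal block $\phi$ there is a unique theta function $\theta$ such that all its $n$-point functions are given by
\begin{align*}
&\phi\Big(\bigotimes_i\prod_{r\in I_i}Y(e^{\alpha_r},w_r)e^{\lambda_i}\Big)\prod_rdw_r^{(\alpha_r,\alpha_r)/2}\\
&\qquad=\theta\Big(\sum_r\alpha_ry_r\Big)\prod_{r\ne s}E(y_r,y_s)^{b(\alpha_r,\alpha_s)}\prod_{r,i}E(y_r,x_i)^{(\alpha_r,\lambda_i)},
\end{align*}
where $w_r=t_i(y_r)$ for $r\in I_i$. If $X$ is smooth, every theta function occurs.
\item[(c)] If $R$ is an algebraically closed field, the right side is the finite sum (\ref{nodalformula}). The $\theta_\be$ with $\be\in\mathcal A$ may be prescribed arbitrarily, and the others are determined by (\ref{match}).
\end{itemize}
\end{theorem}

\begin{proof}
The stack of pointed nodal curves is smooth over $\ZZ$, and the smooth curves are dense in it \cite{Kn}, \cite{St}. So, \'etale locally on $\operatorname{Spec}R$ and up to a change of the $t_i$, our curve is pulled back from a pointed curve $X_0$ over a smooth $\ZZ$-algebra $R_0$. We may take $R_0$ to be a domain, with $X_0$ generically smooth.

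(a) Over $R_0$, the module $\VV$ is finitely generated by Lemma \ref{finite}. Its generic fibre has dimension $d$ by Proposition \ref{smooth}. Every fibre has dimension at most $d$ by Proposition \ref{nodal}, and hence exactly $d$ by semicontinuity. Since $R_0$ is reduced, $\VV$ is projective of rank $d$. The assertion over $R$ follows by base change and descent. The blocks form the dual module.

(c) By (a), the injection in Proposition \ref{nodal} is bijective.

(b) The smooth case is Proposition \ref{smooth}. In general we first prove uniqueness. Locally in the flat topology, every $L$-bundle has the form $\cO(\sum\alpha_ry_r)$ with $y_r\in\Xs$. To see this, twist each $P_a$ by a large multiple of $Z$, take a section whose divisor is finite and avoids the nodes, and split that divisor into points. So $\theta$ is determined by its pull-backs $\theta_\al$ to the schemes $(\Xs)^I$.

Each $\theta_\al$ is in turn determined by its expansion along $Z^I$. Indeed, we may descend the section to a Noetherian subring of $R$. If its expansion is zero, it vanishes near $Z^I$ by Krull's theorem. As $Z^I$ meets every component of every fibre, it then vanishes at all associated points of the smooth scheme $(\Xs)^I$, and so is zero.

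By uniqueness, existence may be checked \'etale locally. By (a) and (\ref{change}), it suffices to treat $X_0$ over $R_0$. Choose $f\ne0$ in $R_0$ such that $X_0$ is smooth over $R_0[1/f]$. Proposition \ref{smooth} provides $\theta$ over $R_0[1/f]$, and we must extend it across $f=0$.

The expansion of $\theta_\al$ along $Z^I$ is $\hat\phi_\al$, which is defined over $R_0$. By faithful flatness of completion, $\theta_\al$ is regular near $Z^I$. The scheme $(X_0^{\mathrm{sm}})^I$ is regular, and every component of its divisor $f=0$ meets $Z^I$. So $\theta_\al$ is regular everywhere.

The stack of $L$-bundles is smooth over $R_0$ \cite{St}, so it remains to exclude a pole of $\theta$ along a divisor. At a geometric generic point $P$ of such a divisor, $1/\theta$ would be regular and would vanish. Write $P=\cO(\sum\alpha_ry_r)$ with smooth points $y_r$. Near $(y_r)$, the product of $\theta_\al$ and the pull-back of $1/\theta$ is regular. It equals $1$ where $f\ne0$, hence identically, yet it vanishes at $(y_r)$. This contradiction completes the proof.
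\end{proof}

The requirement that the marked points meet every component can now be dropped in the usual way.

\begin{corollary}
Adding a marked point with module $V$ does not change $\VV$. Consequently the coinvariants form a vector bundle of rank $d$ on the stack $\overline{\mathcal M}_{g,n}$ of stable curves over $\operatorname{Spec}\ZZ$.
\end{corollary}

\begin{proof}
The map $\xi\mapsto\xi\otimes\mathbf 1$ induces a map between two projective modules of coinvariants, both of rank $d$. A block and its restriction have the same theta function. So by Theorem \ref{main}(b) the dual map is injective over every field, and the map is an isomorphism. Every stable curve acquires enough extra points \'etale locally, and these isomorphisms glue the resulting modules.
\end{proof}

\section{The Elliptic Case}

We end by relating Theorem \ref{main} to trace functions. The Tate curve is a pointed curve over $\ZZ[[q]]$, with a node at $q=0$. Its multiplicative parameter $u$ gives a formal coordinate $t=u-1$ at the origin. Attach $V$ to the origin. For a short vector $\mu\in L^*$ put
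\[
\phi_\mu(v)=\operatorname{Tr}_{W_\mu}o(v)\,q^{L(0)-(\mu,\mu)/2}\in\ZZ[[q]],
\]
where $o(v)$ is the zero mode of $v$.

\begin{corollary}
Let $\mu$ run over short representatives of $L^*/L$. For every commutative ring $R$, the traces $\phi_\mu$ form a basis of the conformal blocks on the Tate curve over $R[[q]]$.
\end{corollary}

\begin{proof}
The curve, the coordinate and the $\phi_\mu$ are defined over the subring of $\ZZ[[q]]$ consisting of series that converge for $|q|<1$. For each complex $q$ with $0<|q|<1$, the trace $\phi_\mu$ is a block on $\mathbb C^*/q^\ZZ$ \cite{Z}, \cite{Gu}. So it is a block over this subring, and hence over $\ZZ[[q]]$.

The maximal ideals of $\ZZ[[q]]$ are the ideals $(p,q)$. By Theorem \ref{main}(a), it suffices to show that the $\det L$ blocks $\phi_\mu$ are linearly independent modulo each of them. At $q=0$ the trace is taken over the span of the $e^\beta$ with $\beta\in\mu+L$ short. By (\ref{product}) and (\ref{assoc}),
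\[
\phi_\mu\Big(\prod_aS(\gamma_a,w_a)\mathbf 1\Big)\Big|_{q=0}
=\sum_{\beta\in\mu+L\ \mathrm{short}}\ \prod_a(1+w_a)^{(\gamma_a,\beta)} .
\]
Distinct Laurent monomials in the $1+w_a$ are linearly independent over $\mathbb F_p$, and the result follows.
\end{proof}

Put $w_r=e^{z_r}-1$. Over $\mathbb C$, the left side of (\ref{formula}) for $\phi_\mu$ is the sum of (\ref{MT}) over $\beta\in\mu+L$, multiplied by $q^{l/24-(\mu,\mu)/2}\prod_rdz_r^{h(\alpha_r)}$. The functions of Mason and Tuite are thus the Fourier terms of (\ref{formula}) on a complex torus. The corollary shows that these sums remain a basis in every characteristic.

\begin{thebibliography}{BFMN}

\bibitem[AN]{AN} T. Abe and K. Nagatomo, Finiteness of conformal blocks over compact Riemann surfaces, Osaka J. Math. 40 (2003).

\bibitem[BFMN]{BFMN} D. Barake, C. Franc, G. Mason and B. Nasserden, Surjectivity of the $p$-adic character map for the Heisenberg vertex operator algebra, arXiv:2612.31656.

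\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Chiral Algebras}, Amer. Math. Soc., 2004.

\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. USA 83 (1986).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[CK]{CK} S. Carnahan and H. Kobayashi, Automorphism group schemes of lattice vertex algebras, arXiv:2502.06121.

\bibitem[DGT]{DGT} C. Damiolini, A. Gibney and N. Tarasca, On factorization and vector bundles of conformal blocks from vertex algebras, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[De]{De} P. Deligne, Le d\'eterminant de la cohomologie, Contemp. Math. 67 (1987).

\bibitem[DMN]{DMN} C. Dong, G. Mason and K. Nagatomo, Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras, Int. Math. Res. Not. (2001).

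\bibitem[Fa]{Fa} G. Faltings, Theta functions on moduli spaces of $G$-bundles, J. Algebraic Geom. 18 (2009).

\bibitem[FM]{FM} C. Franc and G. Mason, $p$-adic vertex operator algebras, arXiv:2207.07455.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[GL]{GL} R. L. Griess Jr. and C. H. Lam, Lattice vertex algebras over a field of positive characteristic: degenerate cases, arXiv:2607.28933.

\bibitem[Gr]{Gr} C. Griffin, Conformal blocks for modular vertex algebras, arXiv:2609.38376.

\bibitem[Gu]{Gu} B. Gui, Conformal blocks: vector bundle structures, sewing, and factorization, arXiv:2605.17020.

\bibitem[H]{H} Y.-Z. Huang, \emph{Two-Dimensional Conformal Geometry and Vertex Operator Algebras}, Birkh\"auser, 1997.

\bibitem[KSU]{KSU} T. Katsura, Y. Shimizu and K. Ueno, New bosonization and conformal field theory over $\ZZ$, Comm. Math. Phys. 121 (1989).

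\bibitem[Kn]{Kn} F. Knudsen, The projectivity of the moduli space of stable curves II, Math. Scand. 52 (1983).

\bibitem[MT1]{MT1} G. Mason and M. P. Tuite, Torus chiral $n$-point functions for free boson and lattice vertex operator algebras, Comm. Math. Phys. 235 (2003), arXiv:math/0204323.

\bibitem[MT2]{MT2} G. Mason and M. P. Tuite, Free bosonic vertex operator algebras on genus two Riemann surfaces I, II, arXiv:0912.0117, arXiv:1111.2264.

\bibitem[Mc]{Mc} R. McRae, On integral forms for vertex algebras associated with affine Lie algebras and lattices, arXiv:1401.2505.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.

\bibitem[SGA]{SGA} P. Deligne, Expos\'es XVII and XVIII in \emph{SGA 4}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[St]{St} \emph{The Stacks Project}, chapters ``Moduli Stacks'' and ``Moduli of Curves''.

\bibitem[T]{T} M. P. Tuite, The Heisenberg generalized vertex operator algebra on a Riemann surface, arXiv:2006.01255.

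\bibitem[TW]{TW} M. P. Tuite and M. Welby, Genus $g$ Zhu recursion for vertex operator algebras and their modules, arXiv:2312.13717.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
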